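\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theolett}{Theorem}
\renewcommand{\thetheolett}{\Alph{theolett}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[On global well-posedness for the modified ZK equation]{On global well-posedness for rough solutions of the modified Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This work concerns solutions of infinite energy of the modified Zakharov-Kuznetsov equation in the plane. The initial value problem is known to be locally well-posed in $H^s(\R^2)$ for $s\geq\frac14$, and the flow map is not smooth below this index. We prove that the problem is globally well-posed in this whole range, endpoint included. The result holds for all data in the defocusing case, and for all data of mass less than that of the ground state in the focusing case. The proof rests on the energy identity for weights supported on moving half-spaces, which underlies the propagation of decay and regularity for this family of equations. We let the half-spaces be carried by the mass of the low frequencies of the solution. This gives a smoothing effect for the high frequencies over long times, and shows that the energy truncated at frequency $N$ is almost conserved up to times of order $N^9$.

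As a second consequence, every $H^{1/4}$ solution that blows up in finite time concentrates at least the mass of the ground state.
\end{abstract}
\maketitle

\section{Introduction}

We study real solutions of the initial value problem (IVP) for the \emph{modified Zakharov-Kuznetsov} (mZK) equation
\begin{equation}\label{mZK}
\left\{\begin{aligned}
&\partial_tu+\partial_{x_1}\Delta u+\mu\,\partial_{x_1}(u^3)=0,\quad x=(x_1,x_2)\in\R^2,\ t\in\R,\\
&u(x,0)=u_0(x),
\end{aligned}\right.
\end{equation}
where $\mu=1$ (focusing case) or $\mu=-1$ (defocusing case). It is the cubic version of the model of Zakharov and Kuznetsov \cite{ZK} for waves in a magnetized plasma. Smooth solutions conserve the $L^2$-norm and the energy
\begin{equation*}
E(u)=\int\Big(\frac12|\nabla u|^2-\frac{\mu}{4}u^4\Big)\dd x.
\end{equation*}
The equation is invariant under $u\mapsto\lambda u(\lambda x,\lambda^3t)$. This scaling preserves the $L^2$-norm, so \eqref{mZK} is mass-critical.

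Concerning the local theory, Biagioni and Linares \cite{BL} proved local well-posedness (LWP) in $H^1(\R^2)$. This was extended to $H^s(\R^2)$ with $s>\frac34$ by Linares and Pastor \cite{LP09}, and with $s>\frac14$ by Ribaud and Vento \cite{RV}. Kinoshita \cite{Ki} reached $s=\frac14$, and showed that the flow map is not $C^3$ when $s<\frac14$.

When $\mu=1$, the equation has the \emph{soliton} $Q(x_1-t,x_2)$, where $Q$ is the positive radial solution in $H^1(\R^2)$ of $\Delta Q-Q+Q^3=0$. Weinstein's inequality \cite{We}
\begin{equation}\label{GN}
\|f\|_{L^4}^4\leq 2\,\frac{\|f\|_{L^2}^2}{\|Q\|_{L^2}^2}\,\|\nabla f\|_{L^2}^2
\end{equation}
shows that the conservation laws control the $H^1$-norm provided that
\begin{equation}\label{mass}
\mu=-1,\qquad\text{or}\qquad \mu=1\ \text{ and }\ \|u_0\|_{L^2}<\|Q\|_{L^2}.
\end{equation}
Thus \eqref{mZK} is globally well-posed (GWP) in $H^1(\R^2)$ under \eqref{mass}. For blow-up at masses slightly above that of $Q$, see \cite{FHRY,CLY,BGMY}.

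Below $H^1(\R^2)$ the energy is infinite, and it has been an open problem whether all the local solutions satisfying \eqref{mass} are global. Linares and Pastor \cite{LP11} proved this for $s>\frac{53}{63}$. Bhattacharya, Farah and Roudenko \cite{BFR} reached $s>\frac34$ with the $I$-method, and further recent work with this method is due to Nowicki-Koth \cite{NK}. We know of no result for large data with $s\leq\frac23$. Small data in an anisotropic critical space are treated in \cite{CK}.

The one-dimensional counterpart of \eqref{mZK} is the modified Korteweg-de Vries equation. For it, GWP in $H^s(\R)$ was proved by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} for $s>\frac14$, and by Guo \cite{Gu} and Kishimoto \cite{Kis} for $s=\frac14$. These proofs pass through the Miura transformation, which has no known analogue for \eqref{mZK}.

Our approach comes from the study of the propagation of regularity and decay. Kato \cite{Ka} observed that an energy estimate with an increasing weight gains one derivative in the region where the weight increases. Isaza, Linares and Ponce \cite{ILP} iterated this estimate with weights supported on moving half-lines, and Linares and Ponce \cite{LPo} carried the method to the Zakharov-Kuznetsov equation. Our starting point is the work of Mendez and Ria\~no \cite{MR}. They use weights on moving half-spaces to convert one-sided decay into regularity, each step of the iteration being fed by the smoothing of the previous one.

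In those works the half-spaces move at a prescribed speed, and the constants grow with the length of the time interval. Here we attach one half-space to each element of mass of the low-frequency part of the solution. High frequencies travel to the left faster than these half-spaces, so they cross each of them only once. The resulting estimate does not require the low frequencies to disperse, and it allows us to solve the problem above.

\subsection{Main results}

We first recall the local theory.

\begin{theolett}[\cite{RV,Ki}]\label{ThmA}
Let $s\geq\frac14$ and $r>0$. There is $T=T(s,r)>0$ such that every $u_0$ with $\|u_0\|_{H^s}\leq r$ generates a solution $u\in C([-T,T];H^s(\R^2))$ of \eqref{mZK}. It is unique in an auxiliary class containing the smooth solutions, and it depends continuously on $u_0$.
\end{theolett}

In particular, there is a maximal forward time of existence $T^*$. The dependence on the data is continuous on compact subintervals of $[0,T^*)$, and if $T^*<\infty$, then $\|u(t)\|_{H^s}\to\infty$ as $t\to T^*$. Our main result is the following.

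\begin{theorem}\label{main}
Let $s\geq\frac14$, and let $u_0\in H^s(\R^2)$ satisfy \eqref{mass}. Then the solution of the IVP \eqref{mZK} is global, that is, $u\in C(\R;H^s(\R^2))$. Moreover, if $s>\frac14$, then
\begin{equation}\label{growth}
\|u(t)\|_{H^s}\leq c^*\langle t\rangle^{\alpha(s)},\qquad
\alpha(s)=\begin{cases}\dfrac{s(1-s)}{12s-3},&\frac14<s\leq1,\\[8pt] \dfrac{s-1}{9},&s>1,\end{cases}
\end{equation}
with $c^*=c^*(s,\|u_0\|_{L^2},\|u_0\|_{H^s})$.
\end{theorem}

Theorem \ref{main} follows from an almost conservation law. Fix a smooth radial function $m_1:\R^2\to(0,1]$ with $m_1(\xi)=1$ for $|\xi|\leq1$ and $m_1(\xi)=|\xi|^{-3/4}$ for $|\xi|\geq2$. As in \cite{CKSTT}, let $I_R$ be the Fourier multiplier with symbol $m_1(\xi/R)$. It is an isomorphism from $H^{1/4}(\R^2)$ onto $H^1(\R^2)$. We denote by $u_{>R}$ the part of $u$ at frequencies larger than $R$ (see Subsection \ref{notation}).

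\begin{theorem}\label{almost}
Let $\mu=\pm1$, $\varrho>0$, $\epsilon>0$ and $\sigma\geq\frac14$. There are $\eta\in(0,1]$ and $N_0\geq1$ with the following property. Let $u\in C([0,T];H^\infty(\R^2))$ solve \eqref{mZK}, and let $R,\Lambda>0$ be such that
\begin{equation}\label{hyp}
\begin{gathered}
\|u_0\|_{L^2}\leq\varrho,\qquad \sup_{0\leq t\leq T}\|\nabla I_Ru(t)\|_{L^2}\leq\Lambda,\\
R\geq N_0\Lambda,\qquad T\leq\eta R^9\Lambda^{-12}.
\end{gathered}
\end{equation}
Then, for all $t\in[0,T]$,
\begin{equation}\label{increment}
|E(I_Ru(t))-E(I_Ru_0)|\leq\epsilon\Lambda^2,
\end{equation}
and
\begin{equation}\label{tail}
\|u_{>R}(t)\|_{\dot H^\sigma}\leq c(\varrho,\sigma)\big(\|u_0\|_{\dot H^\sigma}+\Lambda R^{\sigma-1}\big).
\end{equation}
\end{theorem}

Condition \eqref{mass} is not assumed in Theorem \ref{almost}. We can therefore apply it to solutions that blow up, and this gives our third result.

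\begin{theorem}\label{conc}
Let $\mu=1$, $s\geq\frac14$ and $u_0\in H^s(\R^2)$, and suppose that $T^*<\infty$. Let $r(t)>0$ satisfy $r(t)(T^*-t)^{-1/3}\to\infty$ as $t\to T^*$. Then
\begin{equation*}
\limsup_{t\to T^*}\ \sup_{y\in\R^2}\int_{|x-y|<r(t)}u^2(x,t)\dd x\geq\|Q\|_{L^2}^2.
\end{equation*}
\end{theorem}

\begin{remark}
\begin{itemize}[leftmargin=20pt]
\item[(i)] Normalize $\Lambda=1$ and write $R=N$. After scaling, GWP in $H^s$ requires control of the modified energy for times larger than $N^{3(1-s)/s}$. The estimate of \cite{BFR} gives control for a time $N^{1-}$, which leads to $s>\frac34$. Theorem \ref{almost} gives the time $N^9$, which corresponds to $s=\frac14$. The endpoint is reached because there is no logarithmic loss.
\item[(ii)] When $s=\frac14$, our bound on $[0,T]$ depends on the profile of $u_0$ and not only on its norm. We do not address scattering, nor the case $\|u_0\|_{L^2}=\|Q\|_{L^2}$.
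\item[(iii)] Concentration of mass for \eqref{mZK} below the energy space was obtained by Bhattacharya \cite{Bh} for $s>\frac{17}{18}$. We deduce Theorem \ref{conc} from Theorem \ref{almost} by the scheme of \cite{CRSW,HK}.
\item[(iv)] Besides the half-space estimates and the $I$-method, the proof borrows two ideas. Averaging a weight against a mass density is the principle of the interaction Morawetz estimates \cite{CKSTT2,PV}. It was used for Korteweg-de Vries equations by Tao \cite{Tao}, and with translated, frequency-localized densities by Ifrim and Tataru \cite{IT}. The induction on frequency over long intervals is modelled on the long-time Strichartz estimates of Dodson \cite{Do1}, who combined them with the $I$-method for radial Schr\"odinger equations in \cite{Do2}.
\end{itemize}
\end{remark}

\subsection{Organization}
In Section \ref{S2} we introduce the weights and prove the smoothing estimate on which the paper rests. Theorem \ref{almost} is proved in Section \ref{S3}. Sections \ref{S4} and \ref{S5} contain the proofs of Theorems \ref{main} and \ref{conc}. Appendix \ref{App} gives the proof of the Strichartz estimate that we use.

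\subsection{Notation and preliminaries}\label{notation}
We write $a\lesssim b$ if $a\leq cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. In Sections \ref{S2} and \ref{S3}, the constant $c$ may depend only on $\varrho$, and on $\sigma$ where this index appears. We set $\langle r\rangle=(1+|r|^2)^{1/2}$ and $\partial_j=\partial_{x_j}$. For a time interval $J$, we abbreviate $L^p_JL^q=L^p(J;L^q(\R^2))$. The \emph{spectrum} of a function is the support of its spatial Fourier transform.

Fix a smooth radial function $0\leq\chi\leq1$ equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Let $P_{\leq M}$ have symbol $\chi(\xi/M)$, and set $P_M=P_{\leq M}-P_{\leq M/2}$. We write
\begin{equation*}
f_{\leq M}=P_{\leq M}f,\qquad f_M=P_Mf,\qquad f_{>M}=f-f_{\leq M}.
\end{equation*}
Thus $f_M$ has spectrum in $\{M/2\leq|\xi|\leq2M\}$. Sums over $M$ or $M'$ run over powers of $2$.

A \emph{smooth solution} is one that is continuous in time with values in $H^\infty(\R^2)$. By the classical energy method, every $u_0\in H^\infty(\R^2)$ generates a smooth solution, which can be continued as long as its $H^3$-norm stays bounded.

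\section{Preliminary results and weighted energy estimates}\label{S2}

Let $S(t)=e^{-t\partial_1\Delta}$ be the linear group. We need one Strichartz estimate.

\begin{lemma}\label{Str}
For all $M>0$,
\begin{equation*}
\|S(t)P_Mf\|_{L^{12/5}_\R L^\infty}\lesssim M^{-1/4}\|f\|_{L^2}.
\end{equation*}
\end{lemma}
\begin{proof}
See Appendix \ref{App}.
\end{proof}

We also use the lemma of Christ and Kiselev \cite{CKi}. Let $X,Y$ be Banach spaces, let $1\leq p<q\leq\infty$, and let $\mathcal K(t,t')$ be a continuous family of bounded operators from $X$ to $Y$. If $f\mapsto\int_J\mathcal K(t,t')f(t')\dd t'$ maps $L^p(J;X)$ to $L^q(J;Y)$ with norm $c$, then the same integral restricted to $t'<t$ has norm at most $c_{p,q}\,c$.

\subsection{A seminorm adapted to the solution}
In this section and the next, $u$ is a smooth solution of \eqref{mZK} on $[0,T]$ with $\|u(t)\|_{L^2}\leq\varrho$, and $J\subset[0,T]$ is a compact interval. We define
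\begin{equation*}
B_J(f)=\sup_{z\in\R^2}\|u(\cdot+z)\,f\|_{L^2_JL^2}.
\end{equation*}
This is a seminorm, it is invariant under spatial translations of $f$, and
\begin{equation}\label{subadd}
B_{J_1\cup J_2}(f)^2\leq B_{J_1}(f)^2+B_{J_2}(f)^2.
\end{equation}
Let $\nu_j$ be finite measures on $\R^2$, with total variation $\|\nu_j\|$. By Minkowski's inequality,
\begin{equation}\label{bil}
\|(\nu_1*u)(\nu_2*f)\|_{L^2_JL^2}\leq\|\nu_1\|\|\nu_2\|B_J(f),
\end{equation}
and then the Cauchy-Schwarz inequality gives
\begin{equation}\label{quad}
\|(\nu_1*u)(\nu_2*u)(\nu_3*f)(\nu_4*g)\|_{L^1_JL^1}\leq\Big(\prod_{j=1}^4\|\nu_j\|\Big)B_J(f)B_J(g).
\end{equation}
Each of $u_{\leq M}$, $u_M$ and $u_{>M}$ has the form $\nu*u$ with $\|\nu\|\lesssim1$. We will also use \eqref{quad} when a further convolution acts on the product of some of the four factors. Such a convolution is an average of simultaneous translations of those factors, so it multiplies the bound by the $L^1$-norm of its kernel.

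\subsection{Smooth approximations of half-spaces}
Fix $\varphi_0\in C^\infty(\R)$, with bounded derivatives, such that
\begin{itemize}
\item[(i)] $\varphi_0(r)\sim\langle r\rangle^{-2}$ and $\int\varphi_0=1$,
\item[(ii)] the spectrum of $\varphi_0$ lies in $[-\frac1{16},\frac1{16}]$.
\end{itemize}
One may take a multiple of $\langle r\rangle^{-2}*|\theta|^2$, where $\theta\neq0$ is a Schwartz function with small spectrum. Given $K>0$, we set
\begin{equation*}
\varphi(r)=K\varphi_0(Kr),\qquad\Phi(r)=\int_{-\infty}^r\varphi(r')\dd r'.
\end{equation*}
Then $0\leq\Phi\leq1$, and $\Phi(x_1-y_1)$ approximates the indicator function of the half-space $\{x_1>y_1\}$ at scale $K^{-1}$. For functions $f,g$ on $\R^2$, we write
\begin{equation*}
\mathcal D(f,g)=\iint_{\R^2\times\R^2}\varphi(x_1-y_1)f(x)g(y)\dd x\dd y.
\end{equation*}

\begin{lemma}\label{Bern}
Let $0<K\leq M$. Let $v,w\in L^2(\R^2)$ be real, with spectra in $\{M/2\leq|\xi|\leq2M\}$ and $\{|\xi|\leq2K\}$, respectively. Then
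\begin{align}
\int v^2w^2\dd x&\lesssim K\,\mathcal D(v^2,w^2),\label{B1}\\
M^2\,\mathcal D(v^2,w^2)&\lesssim\mathcal D(|\nabla v|^2,w^2),\label{B2}\\
\mathcal D(v^2,|\nabla w|^2)&\lesssim K^2\,\mathcal D(v^2,w^2).\label{B3}
\end{align}
\end{lemma}
\begin{proof}
Put $k_L(x)=L^2\langle Lx\rangle^{-10}$. By the assumptions on the spectra, $w$ and $K^{-1}\nabla w$ are convolutions of $w$ with fixed Schwartz kernels rescaled to width $K^{-1}$. Likewise, $Mv$ is a convolution of $\nabla v$ with such a kernel of width $M^{-1}$. The Cauchy-Schwarz inequality gives
\begin{equation*}
w^2+K^{-2}|\nabla w|^2\lesssim k_K*w^2,\qquad M^2v^2\lesssim k_M*|\nabla v|^2.
\end{equation*}
Since $k_K(x)\lesssim K\varphi(x_1)$, we obtain \eqref{B1}. By (i), $\varphi(r+r')\lesssim\varphi(r)\langle Kr'\rangle^2$. Hence $\int k_L(z)\varphi(r\pm z_1)\dd z\lesssim\varphi(r)$ for $L\geq K$, and \eqref{B2} and \eqref{B3} follow.
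\end{proof}

\subsection{Smoothing along the mass of the solution}
Suppose that $\partial_tv+\partial_1\Delta v=F$, and let $\psi=\psi(x_1)$ be bounded together with its derivatives. Integration by parts gives Kato's identity
\begin{equation}\label{Kato}
\frac{d}{dt}\int\psi v^2\dd x+\int\psi'\,q(v)\dd x=\int\psi'''v^2\dd x+2\int\psi vF\dd x,
\end{equation}
where $q(v)=3(\partial_1v)^2+(\partial_2v)^2$. This is the positive form of \cite[Lemma 3.1]{MR} for half-spaces with normal $(1,0)$. The next lemma is our main tool. Its constant does not depend on the length of $J$.

\begin{lemma}\label{key}
There is $\delta_0=\delta_0(\varrho)\in(0,1)$ with the following property. Let $0<K\leq\delta_0M$. Let $v,F\in C(J;L^2(\R^2))$ be real, with spectra in $\{M/2\leq|\xi|\leq2M\}$, and such that $\partial_tv+\partial_1\Delta v=F$. Then
\begin{multline}\label{keyeq}
\sup_{z\in\R^2}\|u_{\leq K}(\cdot+z)\,v\|_{L^2_JL^2}^2\\
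\lesssim\frac{K}{M^2}\Big(\big(1+KB_J(u_{>K/32})^2\big)\|v\|_{L^\infty_JL^2}^2+\|vF\|_{L^1_JL^1}\Big).
\end{multline}
\end{lemma}
\begin{proof}
A translate of $u$ is again a solution, and it gives the same right-hand side in \eqref{keyeq}. So we may take $z=0$. Set $P=P_{\leq K}$ and $w=Pu$. Then
\begin{equation*}
\partial_tw+\partial_1\Delta w=-\mu\,\partial_1(w^3)-\mu\,\partial_1\big(P(u^3)-w^3\big).
\end{equation*}
We define
\begin{equation*}
a(y,t)=\int\Phi(x_1-y_1)v^2(x,t)\dd x,\qquad\mathcal I(t)=\int a(y,t)w^2(y,t)\dd y,
\end{equation*}
so that $0\leq a\leq\|v\|_{L^2}^2$ and $0\leq\mathcal I\leq\varrho^2\|v\|_{L^2}^2$. We apply \eqref{Kato} with the weight $\Phi(x_1-y_1)$, to $v$ in the variable $x$ and to $w$ in the variable $y$. The two terms containing $\varphi''$ cancel, and we find
\begin{equation}\label{identity}
\begin{aligned}
\frac{d\mathcal I}{dt}+\underbrace{\mathcal D(q(v),w^2)}_{A_1}
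={}&\underbrace{\mathcal D\big(v^2,q(w)-\tfrac32\mu w^4\big)}_{A_2}\\
&+\underbrace{2\iint\Phi(x_1-y_1)(vF)(x)w^2(y)\dd x\dd y}_{A_3}\\
&-\underbrace{2\mu\int a\,w\,\partial_1\big(P(u^3)-w^3\big)\dd y}_{A_4}.
\end{aligned}
\end{equation}

\underline{Estimates for $A_1$, $A_2$ and $A_3$}. By \eqref{B2}, $A_1\gtrsim M^2\mathcal D(v^2,w^2)$. Bernstein's inequality gives $\|w\|_{L^\infty}\lesssim K\varrho$. Together with \eqref{B3}, this yields $|A_2|\lesssim K^2\mathcal D(v^2,w^2)$. Hence, if $\delta_0$ is small, \eqref{B1} shows that
\begin{equation}\label{A12}
A_1-A_2\gtrsim M^2\mathcal D(v^2,w^2)\gtrsim\frac{M^2}{K}\int v^2w^2\dd x.
\end{equation}
Also $\int_J|A_3|\dd t\leq2\varrho^2\|vF\|_{L^1_JL^1}$.

\underline{Estimate for $A_4$}. We have $A_4=2\mu\mathcal R(u,u,u,u)$, where
\begin{equation*}
\mathcal R(f_1,f_2,f_3,f_4)=\int a\,Pf_1\,\partial_1\big(P(f_2f_3f_4)-Pf_2\,Pf_3\,Pf_4\big)\dd y.
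\end{equation*}
We split $u=\ell+h$ in each argument, with $\ell=u_{\leq K/32}$ and $h=u_{>K/32}$.

The terms with at least three arguments equal to $\ell$ vanish. Indeed, $\ell$ has spectrum in $\{|\xi|\leq K/16\}$, and so does $a$ by (ii). Such a term is therefore the integral of the remaining argument against a function with spectrum in $\{|\xi|\leq K/4\}$, and we may apply $P_{\leq K/3}$ to that argument. After this, $f_2,f_3,f_4$ and their product have spectra in $\{|\xi|\leq K\}$, where $P$ is the identity.

Every other term has two arguments equal to $h$, and two more of the form $\nu*u$ with $\|\nu\|\lesssim1$. The kernels of $P$ and $\partial_1P$ have $L^1$-norms $O(1)$ and $O(K)$. By the Leibniz rule and \eqref{quad},
\begin{equation*}
\int_J|A_4|\dd t\lesssim K\|v\|_{L^\infty_JL^2}^2B_J(h)^2.
\end{equation*}
Integrating \eqref{identity} over $J$ and using \eqref{A12}, we obtain \eqref{keyeq}.
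\end{proof}

\section{Almost conservation of the energy: Proof of Theorem \ref{almost}}\label{S3}

We replace $u$ by $\Lambda^{-1}u(\Lambda^{-1}x,\Lambda^{-3}t)$. This divides frequencies by $\Lambda$, multiplies times by $\Lambda^3$, and divides $E$ and the $\dot H^\sigma$-norm by $\Lambda^2$ and $\Lambda^\sigma$. Thus it suffices to treat $\Lambda=1$. We write $N=R\geq1$ and $I=I_N$, so that
\begin{equation}\label{norm}
\sup_{0\leq t\leq T}\|\nabla Iu(t)\|_{L^2}\leq1,\qquad T\leq\eta N^9.
\end{equation}
To each frequency $M>0$ we attach an amplitude and a time scale,
\begin{equation*}
b_M=\max\{M^{-1},N^{-3/4}M^{-1/4}\},\qquad\tau_M=\eta\min\{M,N\}^9.
\end{equation*}
The function $b_M$ decreases, $Mb_M$ does not decrease, and $b_M\leq M^{-1/4}$ for $M\geq1$. By \eqref{norm} and the definitions,
\begin{equation}\label{bM}
\|u_M(t)\|_{L^2}+\|u_{>M}(t)\|_{L^2}\lesssim b_M,\qquad\tau_M^{1/6}M^{1/2}b_M^2=\eta^{1/6}.
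\end{equation}
We will first fix a small dyadic number $\delta\leq\delta_0$, and then choose $\eta$ and $N_0$ in terms of it. Implicit constants do not depend on $\delta$ or $\eta$.

We begin with an estimate for a single frequency.

\begin{lemma}\label{step}
Let $M$ be dyadic, $K=\delta M$, and let $t_0$ be the left endpoint of $J$. Assume that
\begin{equation}\label{H}
KB_J(u_{>K/32})^2\leq1,\qquad|J|^{1/6}M^{1/2}\|u_{>K}\|_{L^\infty_JL^2}^2\leq\delta.
\end{equation}
Then
\begin{align}
\|u_M\|_{L^\infty_JL^2}&\lesssim\|u_M(t_0)\|_{L^2}+\delta^{1/2}M^{1/2}B_J(u_{>M/16}),\label{step1}\\
M^{1/2}B_J(u_M)&\lesssim\delta^{1/2}\|u_M(t_0)\|_{L^2}+\delta M^{1/2}B_J(u_{>M/16}).\label{step2}
\end{align}
\end{lemma}
\begin{proof}
Set $\|v\|_X=\|v\|_{L^\infty_JL^2}+M^{1/4}\|v\|_{L^{12/5}_JL^\infty}$, and let $v,F$ be as in Lemma \ref{key}. By H\"older's inequality and \eqref{H},
\begin{equation*}
M\|u_{>K}(\cdot+z)v\|_{L^2_JL^2}^2\leq M|J|^{1/6}\|u_{>K}\|_{L^\infty_JL^2}^2\|v\|_{L^{12/5}_JL^\infty}^2\leq\delta\|v\|_X^2.
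\end{equation*}
Combining this with Lemma \ref{key} and the first condition in \eqref{H}, we get
\begin{equation}\label{Bv}
MB_J(v)^2\lesssim\delta\big(\|v\|_X^2+\|vF\|_{L^1_JL^1}\big).
\end{equation}

We apply \eqref{Bv} first to the free wave $v=S(t)\partial_1P_Mg$, with $g\in L^2(\R^2)$ real. Lemma \ref{Str} gives $B_J(v)\lesssim(\delta M)^{1/2}\|g\|_{L^2}$. Let $V=\nu*u$ with $\|\nu\|\lesssim1$. By \eqref{bil} and duality, for every interval $J'\subset J$,
\begin{equation*}
\Big\|\int_{J'}S(-t')\partial_1P_M(Vf)(t')\dd t'\Big\|_{L^2}\lesssim(\delta M)^{1/2}\|f\|_{L^2_JL^2}.
\end{equation*}
Since $2<\frac{12}5$, Lemma \ref{Str} and the Christ-Kiselev lemma now yield
\begin{equation}\label{Duh}
\Big\|\int_{t_0}^tS(t-t')\partial_1P_M(Vf)(t')\dd t'\Big\|_X\lesssim(\delta M)^{1/2}\|f\|_{L^2_JL^2}.
\end{equation}

Next we take $v=u_M$ and $F=-\mu\,\partial_1P_M(u^3)$. Let $\ell=u_{\leq M/16}$ and $h=u_{>M/16}$. The spectrum of $\ell^3$ lies in $\{|\xi|\leq3M/8\}$, so $P_M(\ell^3)=0$. Therefore
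\begin{equation*}
F=-\mu\,\partial_1P_M(uf_1+\ell f_2),\qquad f_1=(u+\ell)h,\quad f_2=\ell h.
\end{equation*}
By \eqref{bil}, $\|f_j\|_{L^2_JL^2}\lesssim B_J(h)$. Duhamel's formula, Lemma \ref{Str} and \eqref{Duh} give
\begin{equation}\label{Xest}
\|u_M\|_X\lesssim\|u_M(t_0)\|_{L^2}+(\delta M)^{1/2}B_J(h),
\end{equation}
which contains \eqref{step1}. Moreover, $\|u_MF\|_{L^1_JL^1}\lesssim MB_J(u_M)B_J(h)$ by \eqref{quad}. We insert this bound and \eqref{Xest} into \eqref{Bv} to obtain
\begin{equation*}
MB_J(u_M)^2\lesssim\delta\|u_M(t_0)\|_{L^2}^2+\delta^2MB_J(h)^2+\delta MB_J(u_M)B_J(h).
\end{equation*}
Now \eqref{step2} follows from Young's inequality.
\end{proof}

We next apply Lemma \ref{step} at all frequencies, each on its own time scale. Passing from $M/16$ to $M$ lengthens the interval by a bounded factor, and this loss is compensated by the factor $\delta$ in \eqref{step2}.

\begin{prop}\label{long}
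If $\delta$ is small enough, depending on $\varrho$, there are $M_0\geq1$ and $\eta\in(0,1]$, depending on $\delta$ and $\varrho$, such that
\begin{equation}\label{longeq}
M^{1/2}B_J(u_M)\lesssim\delta^{1/2}b_M
\end{equation}
for all dyadic $M\geq1$ and all $J\subset[0,T]$ with $|J|\leq\tau_M$. If in addition $M\geq M_0$, then \eqref{H} holds.
\end{prop}
\begin{proof}
For $0\leq T'\leq T$, define
\begin{equation*}
\mathcal A(T')=\sup\big\{b_M^{-1}M^{1/2}B_J(u_M):\ M\geq1\text{ dyadic},\ J\subset[0,T'],\ |J|\leq\tau_M\big\}.
\end{equation*}
As $u$ is smooth and $b_M^{-1}\leq M$, we have $b_M^{-2}MB_J(u_M)^2\leq c_u|J|$ for all $M\geq1$ and all $J$, with $c_u$ depending on $u$. By \eqref{subadd}, $\mathcal A^2$ is Lipschitz, and $\mathcal A(0)=0$. We will prove that
\begin{equation}\label{boot}
\mathcal A(T')\leq1\quad\Longrightarrow\quad\mathcal A(T')\lesssim\delta^{1/2}.
\end{equation}
For small $\delta$, \eqref{longeq} then follows by continuity.

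Assume $\mathcal A(T')\leq1$, and let $J\subset[0,T']$ with $|J|\leq\tau_M$. Let $1\leq L\leq M$ be dyadic. Then $J$ is a union of $(M/L)^9$ intervals of length at most $\tau_L$, and $\tau_L\leq\tau_{M'}$ for $M'>L$. By \eqref{subadd},
\begin{equation}\label{sum}
B_J(u_{>L})\leq\Big(\frac ML\Big)^{9/2}\sum_{M'>L}\frac{b_{M'}}{(M')^{1/2}}\lesssim\Big(\frac ML\Big)^{6}\frac{b_M}{M^{1/2}}.
\end{equation}

\underline{\bf Case $M\geq M_0$}. We take $M_0\geq32/\delta$ and use \eqref{sum} with $L=K/32$, $K=\delta M$. This gives
\begin{equation*}
KB_J(u_{>K/32})^2\lesssim\delta^{-11}b_M^2\leq\delta^{-11}M_0^{-1/2}.
\end{equation*}
Since $b_K\leq\delta^{-1}b_M$, we also have by \eqref{bM}
\begin{equation*}
|J|^{1/6}M^{1/2}\|u_{>K}\|_{L^\infty_JL^2}^2\lesssim\delta^{-2}\eta^{1/6}.
\end{equation*}
Thus \eqref{H} holds if $M_0$ is large and $\eta$ is small in terms of $\delta$. Then \eqref{step2}, \eqref{bM}, and \eqref{sum} with $L=M/16$ give
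\begin{equation*}
M^{1/2}B_J(u_M)\lesssim(\delta^{1/2}+\delta)b_M.
\end{equation*}

\underline{\bf Case $1\leq M<M_0$}. By Bernstein's inequality and \eqref{bM},
\begin{equation*}
M^{1/2}B_J(u_M)\leq M^{1/2}\tau_M^{1/2}\varrho\,\|u_M\|_{L^\infty_JL^\infty}\lesssim\eta^{1/2}M_0^6\,b_M.
\end{equation*}
It suffices to require $\eta\leq\delta M_0^{-12}$.

This proves \eqref{boot}. In particular $\mathcal A(T)\leq1$, and the first case gives \eqref{H}.
\end{proof}

For $M\geq N$, the whole interval $[0,T]$ is admissible in Proposition \ref{long}, and we can sum over these frequencies. From now on, $B=B_{[0,T]}$ and $N\geq N_0:=2^7M_0$.

\begin{cor}\label{l2}
Let $\sigma\geq\frac14$, let $\delta$ be small enough depending on $\varrho$ and $\sigma$, and set
\begin{equation*}
Z_\sigma=N^{2\sigma-2}+\sum_{M\geq N}M^{2\sigma}\|u_M(0)\|_{L^2}^2.
\end{equation*}
Then
\begin{equation}\label{l2eq}
\sum_{M\geq2^{-7}N}M^{2\sigma+1}B(u_M)^2\lesssim\delta Z_\sigma,\qquad\sum_{M\geq N}M^{2\sigma}\|u_M\|_{L^\infty_{[0,T]}L^2}^2\lesssim Z_\sigma.
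\end{equation}
\end{cor}
\begin{proof}
Let $\gamma_M=M^{\sigma+1/2}B(u_M)$, $M\geq1$. This sequence is square summable because $u$ is smooth. If $2^{-7}N\leq M<N$, then $[0,T]$ is a union of boundedly many intervals of length at most $\tau_M$. So \eqref{longeq} gives $\gamma_M\lesssim\delta^{1/2}N^{\sigma-1}$. If $M\geq N$, then \eqref{H} holds for $J=[0,T]$, and \eqref{step2} gives
\begin{equation*}
\gamma_M\lesssim\delta^{1/2}M^\sigma\|u_M(0)\|_{L^2}+\delta\sum_{M'\geq M/8}\Big(\frac M{M'}\Big)^{\sigma+1/2}\gamma_{M'}.
\end{equation*}
By Young's inequality for sequences,
\begin{equation*}
\sum_{M\geq2^{-7}N}\gamma_M^2\lesssim\delta Z_\sigma+\delta^2\sum_{M\geq2^{-7}N}\gamma_M^2.
\end{equation*}
For small $\delta$, this is the first bound in \eqref{l2eq}. The second follows from it, \eqref{step1} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Estimate \eqref{tail} follows from \eqref{l2eq}, with \eqref{bM} used for the frequencies $N/2<M<N$.

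We turn to \eqref{increment}. For $M\geq2^{-7}N$, the symbol of $I$ is comparable to $m_M:=(N/M)^{3/4}$ on $\{|\xi|\sim M\}$. By \eqref{norm}, $Z_{1/4}\lesssim N^{-3/2}$. Hence Corollary \ref{l2} with $\sigma=\frac14$ gives
\begin{equation}\label{budget}
\sum_{M\geq2^{-7}N}M^3m_M^2B(u_M)^2\lesssim\delta.
\end{equation}

Let $Y=\Delta Iu+\mu(Iu)^3$. The equation reads
\begin{equation*}
\partial_tIu=-\partial_1Y-\mu\,\partial_1\big(I(u^3)-(Iu)^3\big),
\end{equation*}
and $\frac d{dt}E(Iu)=-\int Y\partial_tIu\dd x$. It follows that
\begin{equation}\label{dE}
\frac d{dt}E(Iu)=\mu\,\mathcal C_4(u,\dots,u)+\mathcal C_6(u,\dots,u),
\end{equation}
where
\begin{align*}
\mathcal C_4(f_1,\dots,f_4)&=\int(\partial_1\Delta If_1)\,If_2\,If_3\,If_4\dd x-\int(\partial_1\Delta I^2f_1)\,f_2f_3f_4\dd x,\\
\mathcal C_6(f_1,\dots,f_6)&=\int If_1\,If_2\,If_3\;\partial_1I(f_4f_5f_6)\dd x.
\end{align*}
We abbreviate $\mathcal C_k(f)=\mathcal C_k(f,\dots,f)$. If $f$ has spectrum in $\{|\xi|\leq N/3\}$, then $If=f$ and $I(f^3)=f^3$, so $\mathcal C_4(f)=\mathcal C_6(f)=0$. Therefore
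\begin{equation*}
\mathcal C_k(u)=\sum_{M>N/6}\big(\mathcal C_k(u_{\leq M})-\mathcal C_k(u_{\leq M/2})\big),\qquad k=4,6.
\end{equation*}

Each difference is a sum of $k$ terms in which one argument is $u_M$ and the others are $u_{\leq M}$ or $u_{\leq M/2}$. We split each of the latter into $u_{\leq M/32}$ and pieces $u_{M'}$ with $M/16\leq M'\leq M$. The term in which all of them equal $u_{\leq M/32}$ vanishes, because $5M/16<M/2$. We are left with boundedly many terms of the following type. Two arguments, which we call \emph{marked}, are $u_M$ and $u_{M'}$ with $M/16\leq M'\leq M$. Each other argument is $u_L$ or $u_{\leq L}$ for some $L\leq M$. Note that $M'\geq2^{-7}N\geq1$.

On functions with spectrum in $\{|\xi|\leq6M\}$, the operators
\begin{equation*}
\partial_1\Delta I^2,\qquad\partial_1\Delta I,\qquad\partial_1I,\qquad I
\end{equation*}
act as convolutions with kernels whose $L^1$-norms are bounded by constant multiples of
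\begin{equation*}
M^3m_M^2,\qquad M^3m_M,\qquad Mm_M,\qquad1,
\end{equation*}
respectively. To see this, split each symbol into its part on $\{|\xi|\lesssim N\}$ and its dyadic pieces above $N$, and sum a geometric series. On a marked argument, $I$ acts with a kernel of norm $O(m_M)$.

\underline{Estimate for $\mathcal C_4$}. At least one of $f_2,f_3,f_4$ is marked, so the first integral in $\mathcal C_4$ gains a second factor $m_M$. By \eqref{quad}, applied to both integrals,
\begin{equation}\label{C4}
\int_0^T|\mathcal C_4(f_1,\dots,f_4)|\dd t\lesssim M^3m_M^2B(u_M)B(u_{M'}).
\end{equation}

\underline{Estimate for $\mathcal C_6$}. By Bernstein's inequality and \eqref{norm}, we have $\|Iu_L\|_{L^\infty}\lesssim1$ and $\|u_L\|_{L^\infty}\lesssim Lb_L\lesssim m_M^{-1}$ for $1\leq L\le M$. Also $\|u_{\leq1}\|_{L^\infty}\lesssim1$. Hence every argument satisfies
\begin{equation*}
\|If_j\|_{L^\infty}\lesssim\log(2M),\qquad\|f_j\|_{L^\infty}\lesssim m_M^{-1}\log(2M).
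\end{equation*}
At least one of $f_1,f_2,f_3$ is not marked. We bound the corresponding factor, and one further unmarked factor, in $L^\infty$. Applying \eqref{quad} to the other four, we get
\begin{equation*}
\int_0^T|\mathcal C_6(f_1,\dots,f_6)|\dd t\lesssim M\log^2(2M)\,B(u_M)B(u_{M'}).
\end{equation*}
Since $M^3m_M^2=N^{3/2}M^{3/2}$, this is bounded by the right-hand side of \eqref{C4}.

We sum over $M$ and $M'$, and use the Cauchy-Schwarz inequality, \eqref{budget} and \eqref{dE}. The result is
\begin{equation*}
\sup_{0\leq t\leq T}|E(Iu(t))-E(Iu_0)|\lesssim\delta.
\end{equation*}
We fix $\delta$ so small that this is at most $\epsilon$, and that Corollary \ref{l2} applies to both $\frac14$ and $\sigma$. This determines $\eta$ and $N_0$, and completes the proof.
\end{proof}

\section{Global well-posedness: Proof of Theorem \ref{main}}\label{S4}

By the symmetry $(x,t)\mapsto(-x,-t)$, we only consider positive times. We may assume $\varrho:=\|u_0\|_{L^2}>0$. By \eqref{GN} and \eqref{mass}, there are $c_0,C_0>0$, depending on $\varrho$, such that
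\begin{equation}\label{coerc}
c_0\|\nabla f\|_{L^2}^2\leq E(f)\leq C_0\|\nabla f\|_{L^2}^2\qquad\text{whenever }\|f\|_{L^2}\leq\varrho.
\end{equation}
Let $\eta$ and $N_0$ be such that Theorem \ref{almost} holds with $\epsilon=c_0/4$, for both $\sigma=s$ and $\sigma=3$. Fix $T\geq1$. For $R\geq N_0^4$, we set
\begin{equation*}
\Lambda=(\eta/T)^{1/12}R^{3/4}.
\end{equation*}
Then $R\geq N_0\Lambda$ and $T=\eta R^9\Lambda^{-12}$. We claim that $R$ can be chosen so that
\begin{equation}\label{choice}
C_0\|\nabla I_Ru_0\|_{L^2}^2\leq\frac{c_0}4\Lambda^2.
\end{equation}

\underline{\bf Case $s=\frac14$}. By dominated convergence,
\begin{equation}\label{little}
R^{-3/2}\|\nabla I_Ru_0\|_{L^2}^2\lesssim\int\min\Big\{\frac{|\xi|}R,1\Big\}^{3/2}|\xi|^{1/2}|\widehat{u_0}(\xi)|^2\dd\xi\xrightarrow[R\to\infty]{}0.
\end{equation}
So \eqref{choice} holds for all large $R$.

\underline{\bf Case $s>\frac14$}. Let $s'=\min\{s,1\}$. Then $\|\nabla I_Ru_0\|_{L^2}\lesssim R^{1-s'}\|u_0\|_{H^s}$. So \eqref{choice} holds with
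\begin{equation}\label{RL}
R=C_1T^{\frac1{12s'-3}},\qquad\Lambda=C_2T^{\frac{1-s'}{12s'-3}},
\end{equation}
where $C_1$ is large and $C_1,C_2$ depend only on $s$, $\varrho$ and $\|u_0\|_{H^s}$.

Now let $u^n$ be the smooth solution with initial condition $P_{\leq n}u_0$. This condition has $L^2$-norm at most $\varrho$, and it also satisfies \eqref{choice}. Let $[0,T']\subset[0,T]$ be an interval on which $u^n$ exists and $\|\nabla I_Ru^n\|_{L^2}\leq\Lambda$. Since $I_R$ does not increase the $L^2$-norm, \eqref{coerc} and \eqref{increment} give
\begin{equation*}
c_0\|\nabla I_Ru^n(t)\|_{L^2}^2\leq E(I_Ru^n(t))\leq\frac{c_0}2\Lambda^2,\qquad0\leq t\leq T'.
\end{equation*}
By continuity, the bound $\|\nabla I_Ru^n\|_{L^2}\leq\Lambda$ persists in $[0,T]$ as long as $u^n$ exists. By \eqref{tail} with $\sigma=3$, the $H^3$-norm stays bounded. Hence $u^n$ is a smooth solution on all of $[0,T]$.

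We have $\|\nabla u^n_{\leq R}\|_{L^2}\lesssim\Lambda$. If $s\leq1$, interpolation with the $L^2$-norm gives $\|u^n_{\leq R}\|_{\dot H^s}\lesssim\Lambda^s$, and moreover $\Lambda R^{s-1}\leq\Lambda^s$. If $s>1$, then $\|u^n_{\leq R}\|_{\dot H^s}\lesssim\Lambda R^{s-1}$. Together with \eqref{tail} for $\sigma=s$, this shows that, uniformly in $n$,
\begin{equation}\label{final}
\sup_{0\leq t\leq T}\|u^n(t)\|_{H^s}\lesssim\|u_0\|_{H^s}+\begin{cases}\Lambda^s,&s\leq1,\\ \Lambda R^{s-1},&s>1.\end{cases}
\end{equation}

By Theorem \ref{ThmA}, $u^n(t)\to u(t)$ in $H^s(\R^2)$ for every $t<T^*$. So $u$ satisfies the bound \eqref{final} on $[0,\min\{T,T^*\})$, which forces $T^*>T$. Since $T$ is arbitrary, $u$ is global. Finally, \eqref{growth} follows from \eqref{RL} and \eqref{final}. \qed

\section{Concentration of mass: Proof of Theorem \ref{conc}}\label{S5}

We first extend \eqref{increment} to rough solutions.

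\begin{lemma}\label{rough}
After changing $\eta$ and $N_0$, hypothesis \eqref{hyp} implies \eqref{increment} for every solution $u\in C([0,T];H^{1/4}(\R^2))$ given by Theorem \ref{ThmA}. Such solutions conserve the $L^2$-norm. If $u_0\in H^s(\R^2)$ with $s>\frac14$, the maximal times of existence in $H^s$ and in $H^{1/4}$ agree.
\end{lemma}
\begin{proof}
Let $u^n$ be the $H^{1/4}$ solution with initial condition $P_{\leq n}u_0$. For large $n$ it exists on $[0,T]$, and $u^n\to u$ in $C([0,T];H^{1/4}(\R^2))$. Hence there is $C_3$ such that
\begin{equation*}
\sup_{0\le t\le T}\|\nabla I_{R'}u^n(t)\|_{L^2}\leq C_3(R')^{3/4}
\end{equation*}
for all $R'>0$ and all large $n$.

Given $\sigma$, fix $R'$ so large that $\Lambda'=C_3(R')^{3/4}$ satisfies $R'\geq N_0\Lambda'$. As long as $u^n$ is smooth, \eqref{tail} applies on consecutive intervals of the fixed length $\eta C_3^{-12}$. Taking $\sigma=3$, we see that $u^n$ is smooth on all of $[0,T]$. In the limit, this gives the conservation of the $L^2$-norm for $u$. Taking $\sigma=s$, we see that $u^n$ is bounded in $C([0,T];H^s(\R^2))$ when $u_0\in H^s(\R^2)$. As in Section \ref{S4}, the $H^s$ solution then exists on $[0,T]$.

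Finally, under \eqref{hyp} we have $\|\nabla I_Ru^n\|_{L^2}\leq2\Lambda$ on $[0,T]$ for large $n$. We apply Theorem \ref{almost} to $u^n$, with $2\Lambda$ and $\epsilon/4$ in place of $\Lambda$ and $\epsilon$. Since $f\mapsto E(I_Rf)$ is continuous on $H^{1/4}(\R^2)$, we obtain \eqref{increment} as $n\to\infty$.
\end{proof}

We also need the following case of a compactness theorem of Hmidi and Keraani.

\begin{theolett}[\cite{HK}]\label{ThmB}
Let $(g_j)$ be bounded in $H^1(\R^2)$, with $\|\nabla g_j\|_{L^2}=1$ and $\|g_j\|_{L^4}^4\to2$. Then there are $z_j\in\R^2$ such that, along a subsequence, $g_j(\cdot+z_j)$ converges weakly in $H^1(\R^2)$ to a function $G$ with $\|G\|_{L^2}\geq\|Q\|_{L^2}$.
\end{theolett}

\begin{proof}[Proof of Theorem \ref{conc}]
By Lemma \ref{rough}, we may take $s=\frac14$. For $j\geq2$, let $\eta_j$ and $N_j$ be the constants of that lemma for $\varrho=\|u_0\|_{L^2}$ and $\epsilon=1/j$. The convergence \eqref{little} is uniform on compact subsets of $H^{1/4}(\R^2)$. We can therefore choose $R_j$ so large that $\Lambda_j=(\eta_j/T^*)^{1/12}R_j^{3/4}$ satisfies
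\begin{equation*}
R_j\geq\max\{N_j,j\}\Lambda_j,\qquad\sup_{0\leq t\leq(1-1/j)T^*}\|\nabla I_{R_j}u(t)\|_{L^2}\leq\frac{\Lambda_j}j.
\end{equation*}
Since $\|u(t)\|_{H^{1/4}}\to\infty$, there is a first time $t_j\in((1-1/j)T^*,T^*)$ at which $\|\nabla I_{R_j}u(t_j)\|_{L^2}=\Lambda_j$. By Lemma \ref{rough} and \eqref{GN},
\begin{equation}\label{Ezero}
\Lambda_j^{-2}|E(I_{R_j}u(t_j))|\leq\frac1j+\Lambda_j^{-2}|E(I_{R_j}u_0)|\longrightarrow0.
\end{equation}

Define
\begin{equation*}
f_j(x)=\Lambda_j^{-1}u(\Lambda_j^{-1}x,t_j),\qquad g_j=I_{R_j/\Lambda_j}f_j.
\end{equation*}
Then $\|g_j\|_{L^2}\leq\varrho$ and $\|\nabla g_j\|_{L^2}=1$, and \eqref{Ezero} says that $\|g_j\|_{L^4}^4\to2$. Since $R_j/\Lambda_j\geq j$, we also have
\begin{equation*}
\|f_j-g_j\|_{L^2}\lesssim\Lambda_j/R_j\longrightarrow0,\qquad\|f_j\|_{H^{1/4}}\lesssim1.
\end{equation*}
By Theorem \ref{ThmB}, along a subsequence, $f_j(\cdot+z_j)\rightharpoonup G$ in $L^2(\R^2)$, with $\|G\|_{L^2}\geq\|Q\|_{L^2}$.

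The solution with initial condition $f_j$ has maximal time $\Lambda_j^3(T^*-t_j)$. By Theorem \ref{ThmA}, these times are bounded from below. Hence $\Lambda_jr(t_j)\to\infty$. By weak lower semicontinuity of the $L^2$-norm on each fixed ball,
\begin{align*}
\liminf_{j\to\infty}\int_{|x-z_j/\Lambda_j|<r(t_j)}u^2(x,t_j)\dd x&=\liminf_{j\to\infty}\int_{|x|<\Lambda_jr(t_j)}f_j^2(x+z_j)\dd x\\
&\geq\|G\|_{L^2}^2\geq\|Q\|_{L^2}^2.\qedhere
\end{align*}
\end{proof}

\appendix
\section{The Strichartz estimate}\label{App}

Lemma \ref{Str} follows from standard arguments, which we include for completeness.

\begin{proof}[Proof of Lemma \ref{Str}]
By scaling, we may take $M=1$. Following Gr\"unrock and Herr \cite{GH}, we set
\begin{equation*}
\zeta_1=2^{-1/3}\Big(\xi_1+\frac{\xi_2}{\sqrt3}\Big),\qquad\zeta_2=2^{-1/3}\Big(\xi_1-\frac{\xi_2}{\sqrt3}\Big).
\end{equation*}
Then $S(t)$ has symbol $e^{it\xi_1|\xi|^2}=e^{it(\zeta_1^3+\zeta_2^3)}$. We recall from \cite{KPV} that
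\begin{equation}\label{Airy}
\sup_{r\in\R}\Big|\int_\R|\zeta|^\beta e^{i(t\zeta^3+r\zeta)}\dd\zeta\Big|\lesssim|t|^{-(1+\beta)/3},\qquad\beta\in\{0,\tfrac12\}.
\end{equation}
The symbol of $P_1^2$ is smooth and compactly supported away from the origin. By a partition of unity, it can be written as $|\zeta_1|^{1/2}\chi_1+|\zeta_2|^{1/2}\chi_2$ with $\chi_1,\chi_2\in C_c^\infty(\R^2)$. The multipliers $\chi_j$ have integrable kernels. The kernel of $|\zeta_j|^{1/2}e^{it(\zeta_1^3+\zeta_2^3)}$ is a product of two integrals as in \eqref{Airy}, one for each value of $\beta$. Hence
\begin{equation*}
\|S(t)P_1^2f\|_{L^\infty}\lesssim|t|^{-5/6}\|f\|_{L^1}.
\end{equation*}
By the Hardy-Littlewood-Sobolev inequality, convolution with $|t|^{-5/6}$ maps $L^{12/7}(\R)$ to $L^{12/5}(\R)$. The $TT^*$ argument completes the proof.
\end{proof}

\end{document}
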